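\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\abGal}[1]{\operatorname{Gal}(\overline{#1}/#1)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
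\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Quadratic and linear surjectivity bounds for Galois representations attached to abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abelian surface with trivial geometric endomorphism ring over a number field of degree $d$, and let $h$ be its stable Faltings height. We prove that the image of Galois in $\operatorname{Aut}T_\ell(A)$ contains $\Sp_4(\Z_\ell)$ for every prime $\ell>10^{53}d^2\max(1,h,\log d)^2$, with no condition on reduction or ramification at $\ell$. For principally polarized surfaces over $\Q$ we obtain a bound linear in $h$ at the primes of semistable reduction, and of order $h^{4/3}$ at the others. The first result extends to all abelian varieties of type I or II and relative dimension at most two.
\end{abstract}

\section{Introduction}

Let $A$ be an abelian variety over a number field $K$ of degree $d$, and let $h(A)$ be its stable Faltings height, in Faltings' normalization. For a prime $\ell$ we write $G_{\ell^\infty}$ and $G_\ell$ for the images of $\abGal{K}$ in $\operatorname{Aut}T_\ell(A)$ and $\operatorname{Aut}A[\ell]$. If $A$ is a surface with $\End_{\overline K}(A)=\Z$, Serre \cite{Serre} showed that $G_{\ell^\infty}=\GSp_4(\Z_\ell)$ for all large $\ell$. Lombardo \cite[Theorem 1.3]{Lo} proved that it is enough to have
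\[
\ell>b(2d,4,2h(A))^{1/4},\qquad\text{where } b(d,g,h)=\left((14g)^{64g^2}d\max(h,\log d,1)^2\right)^{2^{10}g^3},
\]
provided that $\ell$ is unramified in $K$ and that $A$ is semistable at some place above $\ell$. This bound has degree $32768$ in the height.

We remove both local conditions and lower the exponent to $2$. For principally polarized surfaces over $\Q$ we lower it to $1$ at the primes that satisfy Lombardo's conditions. The other cases studied in \cite{Lo}, namely $\GL_2$-varieties and surfaces with quaternionic multiplication, will be treated at the same time, in the following setting.

\begin{definition}\label{def:type}
Let $A/K$ be absolutely simple of dimension $g\ge2$, with all of $R=\End_{\overline K}(A)$ defined over $K$. It is of \textbf{type I} if $R\otimes\Q$ is a totally real field $E$, and of \textbf{type II} if $R\otimes\Q$ is a totally indefinite quaternion algebra over such a field $E$. We put $r=[E:\Q]$. The \textbf{relative dimension} of $A$ is $m=g/r$ in type I and $m=g/2r$ in type II.
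\end{definition}

\subsection{Notation and statement of the results}

We denote by $\chi_\ell$ the $\ell$-adic cyclotomic character, by $\nu$ the multiplier of a symplectic similitude, and by $e_\ell\le d$ the smallest ramification index of a place of $K$ above $\ell$. Our estimates are expressed through
\[
H=\max(1,h(A),\log d)\qquad\text{and}\qquad M(A/K)=(4g)^{8g+13}\,d\,H .
\]

\begin{theorem}\label{thm:surface}
Let $A/K$ be an abelian surface with $\End_{\overline K}(A)=\Z$. For every prime $\ell>10^{53}(dH)^2$ we have, in a suitable basis of $T_\ell(A)$,
\[
G_{\ell^\infty}=\left\{x\in\GSp_4(\Z_\ell)\bigm\vert \nu(x)\in\chi_\ell(\abGal{K})\right\}.
\]
\end{theorem}

The group on the right is $\GSp_4(\Z_\ell)$ exactly when $K\cap\Q(\mu_{\ell^\infty})=\Q$, for instance when $\ell$ is unramified in $K$.

For $A$ as in definition \ref{def:type}, call a prime $\ell$ \textbf{exceptional} unless it is unramified in $E$ and there is an isomorphism of algebras $\End_R(T_\ell(A))\cong\Mat_{2m}(\OO_E\otimes\Z_\ell)$ under which
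\[
G_{\ell^\infty}=\left\{x\in\GSp_{2m}(\OO_E\otimes\Z_\ell)\bigm\vert \nu(x)\in\chi_\ell(\abGal{K})\right\}.
\]
Theorem \ref{thm:surface} is a special case of the next statement, which bounds all the large exceptional primes at once.

\begin{theorem}\label{thm:main}
Let $A/K$ be of type I or II and of relative dimension $m\le2$. The product of the exceptional primes $\ell$ that satisfy $\ell>100^ge_\ell$ is at most $M(A/K)^{2r}$. In particular, no prime larger than $M(A/K)^{2r}$ is exceptional.
\end{theorem}

\begin{remark}
For $\GL_2$-varieties ($m=1$, $r=g$) the exponent of the height is $2g$, in place of $\max(2^{11}g^4,2^{13}g^3)$ in \cite[Theorem 1.4]{Lo}. For surfaces with quaternionic multiplication it is $2$, in place of $2^{16}$. We do not need to assume that $\ell$ is prime to the discriminant of $E$ or of $R$.
\end{remark}

Over the rationals the exponent can be lowered further.

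\begin{theorem}\label{thm:Q}
Let $A/\Q$ be a principally polarized abelian surface with $\End_{\overline\Q}(A)=\Z$, and let $\ell>10^{436}$ be a prime. Then $G_{\ell^\infty}=\GSp_4(\Z_\ell)$ in each of the following cases:
\begin{enumerate}
\item $\ell>10^{29}\max(1,h(A))$, and $A$ has semistable (for example, good) reduction at $\ell$;
\item $\ell>10^{39}\max(1,h(A))^{4/3}$.
\end{enumerate}
\end{theorem}

Let us compare these statements with earlier work. Gaudron and R\'emond \cite{GR2} have greatly improved the isogeny estimate used in \cite{Lo}; for surfaces their general bound has degree $8$ in $dH$. It enters the surjectivity theorem of Bisatt and Lombardo \cite{BL}. That theorem, like those in the appendix of \cite{Lo2} and in Zywina's paper \cite{Zy}, has no semistability hypothesis, but depends on the norm of an auxiliary place with sufficiently generic Frobenius. For $\GL_2$-varieties, the adelic estimates of Chen \cite{Ch} take the threshold of \cite{Lo} as an input. Our exponents $2$ and $1$ are those obtained for elliptic curves, over number fields and over $\Q$ respectively, by Le Fourn \cite{LF}; see also \cite{Fu}.

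We do not obtain a bound independent of $A$, which would be the analogue of Serre's uniformity conjecture, and we do not claim that our exponents are optimal. The exponent of $d$ in theorem \ref{thm:surface} cannot be less than $1/3$, because a fixed surface acquires a rational subgroup of order $\ell$ over an extension of degree at most $\ell^3+\ell^2+\ell+1$. Over $\Q$, a single configuration prevents us from proving a linear bound at all primes (remark \ref{rmk:last}).

\medskip

We now outline the proofs. Subgroups that are reducible, or become so on a subgroup of small index, span an order of large discriminant, and the period theorem bounds this discriminant (proposition \ref{prop:disc}). This part of the method is due to Gaudron and R\'emond \cite{GR2}. It cannot detect the stabilizer of a twisted cubic, whose subgroups of small index span the whole matrix algebra. Dieulefait \cite{Di} and Lombardo exclude this group by means of tame inertia weights, and this is where their local hypotheses are needed. In section \ref{sect:general} we use the whole Breuil--Kisin module instead. One consequence is the following bound, which does not involve the height.

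\begin{proposition}\label{prop:cubic}
Let $A/K$ be any abelian surface and let $\ell>24e_\ell+1$. There is no isomorphism $A[\ell]\cong\Sym^3\F_\ell^2$ that carries $G_\ell$ into $\F_\ell^\times\cdot\Sym^3\GL_2(\F_\ell)$. For $K=\Q$ this applies to every $\ell\ge29$.
\end{proposition}

Theorem \ref{thm:Q} is proved in section \ref{sect:Q}. A stable subspace of $A[\ell]$ either forces a still larger discriminant over a small extension, or forces a large group of components at $2$. The second possibility is excluded by height inequalities, one of which we prove with a determinant of theta functions. Appendix \ref{sect:disc} contains the proof of proposition \ref{prop:disc}.

\section{Preliminaries}

In this section $A$ is as in definition \ref{def:type}, with $m\le2$. We fix an embedding $\overline K\subset\mathbb{C}$.

\subsection{The Weil pairing and the order generated by Galois}\label{sect:order}

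Let $C=\End_R(H_1(A(\mathbb{C}),\Q))$. It is a central simple algebra of degree $2m$ over $E$. A polarization of $A$ induces an involution $*$ on $C$, which in types I and II is $E$-linear and symplectic \cite[\S2]{Mi}. An element $\sigma\in\abGal{K}$ acts on $T_\ell(A)\otimes\Q_\ell$ through some $x\in C_\ell=C\otimes\Q_\ell$, and the equivariance of the Weil pairing gives $x^*x=\chi_\ell(\sigma)$.

For a finite extension $K'/K$, let $\Lambda_\ell(K')$ be the $\Z_\ell$-span of the image of $\abGal{K'}$. By Faltings' theorem it is an order in $C_\ell$. We write $\Delta_\ell(K')$ for its discriminant with respect to the reduced trace $C_\ell\to\Q_\ell$, normalized to be a power of $\ell$. This number can only grow with $K'$.

\subsection{The period theorem}\label{sect:period}

Let $(B,L)$ be a polarized abelian variety of dimension $n$ over a number field of degree $d$. Choose a complex embedding, and let $\|\cdot\|$ be the norm on the tangent space given by the Riemann form. The period lattice has covolume $h^0(B,L)$, and $\deg_LB=n!\,h^0(B,L)$. Keeping one embedding in \cite[Th\'eor\`emes 1.1 and 1.2]{GR1} gives the following.

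\begin{theorem}[Gaudron--R\'emond; part (1) rests on a result of Autissier]\label{thm:period}
Let $\omega$ be a nonzero period of $B$.
\begin{enumerate}
\item We have $\|\omega\|^{-2}\le14\,d\max(1,h(B),\log\deg_LB)$.
\item If $\omega$ is not a period of a proper abelian subvariety of $B_{\mathbb{C}}$, then
\[
(\deg_LB)^{1/n}\,\|\omega\|^{-2}\le50\,n^{2n+6}\,d\max(1,h(B),\log\deg_LB).
\]
\end{enumerate}
\end{theorem}

The inequalities of \cite{GR1} are averages over all embeddings, so they are unaffected by base extension. It is therefore enough that the class of $L$ be rational over the given field.

We also use the standard properties of the height recalled in \cite{GR1}. It is additive on products and invariant under duality; an isogeny $f$ changes it by at most $\frac12\log\deg f$; and $h(B)\ge-\frac32\dim B$ (Bost). By Zarhin's trick, $(B\times\widehat B)^4$ is principally polarized, and its height is $8h(B)$.

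\begin{proposition}\label{prop:disc}
For every finite extension $K'/K$ and every finite set $S$ of primes,
\[
\prod_{\ell\in S}\Delta_\ell(K')\le M(A/K')^{4m^2r}.
\]
\end{proposition}

This is a variant of the main estimate of \cite{GR2}. In appendix \ref{sect:disc} we derive the precise form above from theorem \ref{thm:period}.

\subsection{Serre's lifting lemma}

For a place $\lambda$ of $E$ we write $\OO_\lambda$ for the completed local ring and $\F_\lambda$ for the residue field.

\begin{lemma}\label{lem:lift}
Let $\ell\ge5$ be unramified in $E$ and let $G$ be a closed subgroup of $\prod_{\lambda\mid\ell}\GSp_{2m}(\OO_\lambda)$. If the derived group of $G$ modulo $\ell$ is $\prod\Sp_{2m}(\F_\lambda)$, then $G$ contains $\prod\Sp_{2m}(\OO_\lambda)$.
\end{lemma}

\begin{proof}
We repeat Serre's argument \cite{Serre}. The Lie algebra $\prod\mathfrak{sp}_{2m}(\OO_\lambda)$ is additively generated by elements $X$ with $X^2=0$. For such an $X$, the closed derived group of $G$ contains some $x\equiv1+X\bmod\ell$. The sums $\sum_{i=0}^{\ell-1}i^j$ vanish modulo $\ell$ for $j=0,1,2$, so $x^\ell\equiv1+\ell X\bmod\ell^2$. Hence $x^{\ell^k}\equiv1+\ell^kX\bmod\ell^{k+1}$ for all $k\geq 1$. The closed derived group thus fills every step of the congruence filtration of $\prod\Sp_{2m}(\OO_\lambda)$.
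\end{proof}

\section{Types I and II -- Relative dimension at most two}\label{sect:general}

\subsection{Group theory}

Let $q$ be a power of $\ell$ and $V$ a four-dimensional space over $\F_q$. We say that a subgroup of $\GL(V)$ is \textbf{cubic} if some isomorphism $V\cong\Sym^3\F_q^2$ carries it into $\F_q^\times\cdot\Sym^3\GL_2(\F_q)$. The classification of Dickson and Mitchell \cite[Tables 8.1, 8.2, 8.12, 8.13]{BHR} gives the following list.

\begin{theorem}\label{thm:groups}
Let $\ell>7$ and $m\le2$. A proper subgroup $\Gamma$ of $\Sp_{2m}(\F_q)$ satisfies one of the following:
\begin{enumerate}
\item $\Gamma$ is reducible;
\item a subgroup of index at most $2$ preserves two complementary subspaces of dimension $m$, or is linear for a structure of $\F_{q^2}$-vector space, or is conjugate into $\GL_{2m}(\F_{q_0})$ for a proper subfield $\F_{q_0}$;
\item the projective image of $\Gamma$ embeds in $S_6$ or in an extension of $S_5$ by $(\Z/2\Z)^4$;
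\item $m=2$ and $\Gamma$ is cubic.
\end{enumerate}
\end{theorem}

In case (3) the projective image has order prime to $\ell$, and its elements have order at most $12$. About case (4) we only need the following.

\begin{lemma}\label{lem:h}
Let $\ell\ge7$. A cubic subgroup normalizes a subspace $\mathfrak h\subset\End(V)$ such that:
\begin{enumerate}
\item the form $\tr(xy)$ is nondegenerate on $\mathfrak h$;
\item $100\tr(x^2y^2)=17\tr(x^2)\tr(y^2)+24\tr(xy)^2$ for all $x,y\in\mathfrak h$;
\item $\mathfrak h$ generates the algebra $\End(V)$.
\end{enumerate}
These properties hold over every extension of $\F_q$.
\end{lemma}

\begin{proof}
Take for $\mathfrak h$ the image of $\mathfrak{sl}_2$. It acts absolutely irreducibly, whence (3). For the standard basis $x_+,x_0,x_-$ acting on $\Sym^3$ one has
\[
\tr(x_+x_-)=10,\qquad\tr(x_0^2)=20,\qquad\tr(x_+^2x_-^2)=24,\qquad\tr(x_0^4)=164.
\]
The first two values give (1). Statement (2) is a polynomial identity over $\Z$, so we can check it in characteristic zero. There the invariants of bidegree $(2,2)$ on $\mathfrak{sl}_2\times\mathfrak{sl}_2$ are spanned by the two terms on the right. The pairs $(x_+,x_-)$ and $(x_0,x_0)$ determine the coefficients.
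\end{proof}

\subsection{The action of inertia}

Let $\breve\Q_\ell$ be the completion of the maximal unramified extension of $\Q_\ell$, with residue field $k=\overline{\F}_\ell$. Let $F$ be an extension of $\breve\Q_\ell$ of degree $e$, and let $\OO=W(\F_q)$, where $q=\ell^f$. Our convention is that $\chi_\ell$ has Hodge--Tate weight $1$.

\begin{theorem}\label{thm:local}
Let $\ell\ge7$ and let $T$ be a free $\OO$-module of rank $2m$ with a continuous linear action of $\abGal{F}$. Suppose that $T[1/\ell]$ is semistable with Hodge--Tate weights in $\{0,1\}$, and that $\det_\OO T=\chi_\ell^m$. Put $V=T/\ell T$.
\begin{enumerate}
\item If $\ell>e+1$, then $\abGal{F}$ does not act on $V$ through $\F_q^\times$.
\item If $m=2$ and $\ell>2e+1$, then the image of $\abGal{F}$ in $\GL(V)$ is not cubic.
\end{enumerate}
\end{theorem}

\begin{remark}
The inequality in (2) is sharp. Let $F$ be the subfield of index $2$ in $\breve\Q_\ell(\mu_\ell)$, so that $\ell=2e+1$, and let $T=\Z_\ell(1)^2\oplus\Z_\ell^2$. The image is then generated by a conjugate of $\Sym^3\operatorname{diag}(1,-1)$.
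\end{remark}

Let $F_\infty$ be obtained from $F$ by adjoining a compatible system of $\ell$-power roots of a uniformizer, and put $\KK=k((u))$. The theory of the field of norms identifies the absolute Galois groups of $F_\infty$ and $\KK$. For an $\F_\ell$-representation $U$ of this group, let $\mathbf D(U)$ be the space of invariants in $U\otimes\KK^{\mathrm{sep}}$. The $\ell$-th power map of $\KK^{\mathrm{sep}}$ induces a semilinear operator $\varphi$ on it. The functor $\mathbf D$ commutes with duals and tensor products, and $\mathbf D(U)\otimes_\KK\KK^{\mathrm{sep}}=U\otimes\KK^{\mathrm{sep}}$. We shall work with the algebra $N=\mathbf D(\End_{\F_q}(V^\vee))$.

\begin{lemma}\label{lem:shape}
There is an isomorphism $N\cong\prod_{i\in\Z/f\Z}\Mat_{2m}(\KK)$ under which
\[
\varphi(x)_{i+1}=\Theta_i\,x_i^{(\ell)}\,\Theta_i^{-1},\qquad
\Theta_i=P_i\begin{pmatrix}u^eI_m&0\\0&I_m\end{pmatrix}Q_i,\qquad P_i,Q_i\in\GL_{2m}(k[[u]]).
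\]
Here $x^{(\ell)}$ is obtained by raising each entry of $x$ to the power $\ell$.
\end{lemma}

\begin{proof}
Let $\mathfrak S=W(k)[[u]]$ and let $\mathsf E(u)$ be the Eisenstein polynomial of the uniformizer. We use two results of Kisin \cite[\S\S1.2--1.3, Propositions 2.1.5 and 2.1.12, Lemma 2.1.15]{Ki}. First, the contravariant functor from finite free $\varphi$-modules over $\mathfrak S$ of finite $\mathsf E$-height to representations of $\operatorname{Gal}(\overline F/F_\infty)$ is fully faithful. Second, $T$ comes from such a module $\mathfrak M$, and $\mathfrak M/\varphi^*\mathfrak M$ is killed by $\mathsf E$. We have $\mathfrak M\otimes_{\mathfrak S}\KK=\mathbf D(V^\vee)$.

By full faithfulness $\OO$ acts on $\mathfrak M$. Thus $\mathfrak M=\bigoplus_{i\in\Z/f\Z}\mathfrak M_i$ according to the embeddings $\OO\to W(k)$, with $\mathfrak M_i$ free of rank $2m$ and $\varphi(\mathfrak M_i)\subset\mathfrak M_{i+1}$. The module $\mathfrak M_{i+1}/\varphi^*\mathfrak M_i$ has projective dimension at most $1$ over the two-dimensional regular local ring $\mathfrak S$. It therefore has no nonzero submodule of finite length, and so it is free over $\mathfrak S/\mathsf E=\OO_F$, say of rank $n_i$.

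The determinant of $\mathfrak M$ over $\OO\otimes\mathfrak S$ corresponds to $\OO(m)$. So does $\OO\otimes\mathfrak S$, with Frobenius given by a unit times $\mathsf E^m$. These two modules are isomorphic by full faithfulness, which gives $n_i=m$. Modulo $\ell$ the cokernel of $\varphi^*\mathfrak M_i\to\mathfrak M_{i+1}$ is therefore $(k[u]/u^e)^m$, and the matrix $\Theta_i$ of this map has the stated elementary divisors.
\end{proof}

Let $N^\circ=\prod\Mat_{2m}(k[[u]])$. Any $k[[u]]$-lattice in $N$ defines a valuation on $N$, and we write $w$ for the one defined by $N^\circ$. Conjugation by $\operatorname{diag}(u^eI_m,I_m)$ multiplies the upper right block by $u^e$ and the lower left block by $u^{-e}$, and fixes the other two. Lemma \ref{lem:shape} thus has the following consequences:
\begin{enumerate}
\item[(i)] $|w(\varphi x)-\ell w(x)|\le e$ for all $x\ne0$;
\item[(ii)] $\varphi(N^\circ)\not\subset N^\circ$, because $x_i^{(\ell)}$ can be any constant matrix;
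\item[(iii)] if $x\in N^\circ$ and a component $y$ of $\varphi(x)$ has valuation $-s<0$, then $(u^sy)^2\equiv0\bmod u$.
\end{enumerate}

The next lemma is the usual argument for the uniqueness of integral models in small ramification; compare \cite{Ra,CL}.

\begin{lemma}\label{lem:integral}
Let $w_1,w_2$ be the valuations of two lattices in $N$. Suppose that $w_1(\varphi x)\ge\ell w_1(x)-a$ and $w_2(\varphi x)\le\ell w_2(x)+b$ for all $x$, where $a+b<\ell-1$. Then every $\KK$-linear map $p:N\to N$ that commutes with $\varphi$ sends the first lattice into the second.
\end{lemma}

\begin{proof}
We may assume $p\ne0$. Let the integer $s$ be the minimum of $w_2(px)-w_1(x)$, and choose an $x$ that attains it. Then
\[
s+\ell w_1(x)-a\le s+w_1(\varphi x)\le w_2(p\varphi x)=w_2(\varphi px)\le\ell s+\ell w_1(x)+b.
\]
Hence $(\ell-1)s\ge-(a+b)$, and $s\ge0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:local}]
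Call a lattice $\mathcal R\subset N$ \emph{\'etale} if it is the $k[[u]]$-span of $\varphi(\mathcal R)$. Its valuation is then multiplied by exactly $\ell$ under $\varphi$. If $\ell>e+1$, there is no \'etale lattice. Indeed, lemma \ref{lem:integral} and (i), applied to the identity in both directions, would give $\mathcal R=N^\circ$, against (ii). If Galois acted on $V$ by scalars, $\End_{\F_q}(V^\vee)\otimes k[[u]]$ would be an \'etale lattice. This proves (1).

Suppose now that the image is cubic and that $\ell>2e+1$. Transpose the space $\mathfrak h$ of lemma \ref{lem:h} to $\End_{\F_q}(V^\vee)$ and apply $\mathbf D$. We obtain a $\varphi$-stable subspace $\prod\mathcal H_i$ of $N$. Each $\mathcal H_i\subset\Mat_4(\KK)$ has the three properties of that lemma, as these can be checked over $\KK^{\mathrm{sep}}$. Put $\mathcal H_i^\circ=\mathcal H_i\cap\Mat_4(k[[u]])$.

The orthogonal projection onto $\prod\mathcal H_i$ for the trace form commutes with $\varphi$. By lemma \ref{lem:integral} with $a=b=e$, it preserves $N^\circ$. Thus $\mathcal H_i^\circ$ is an orthogonal direct summand of $\Mat_4(k[[u]])$, and the trace form is unimodular on it.

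Let $y\in\mathcal H_i^\circ$ satisfy $y^2\equiv0\bmod u$. Property (2) gives $\tr(yz)\equiv0$ for all $z\in\mathcal H_i^\circ$, so $y\equiv0\bmod u$. Together with (iii), this shows that $\varphi(\mathcal H_i^\circ)\subset\mathcal H_{i+1}^\circ$. Moreover $\tr(\varphi(y)\varphi(z))=\tr(yz)^\ell$. The image of a basis of $\mathcal H_i^\circ$ therefore has unit Gram determinant, and is a basis of $\mathcal H_{i+1}^\circ$.

Let $\mathcal R_i\subset\Mat_4(k[[u]])$ be the $k[[u]]$-algebra generated by $\mathcal H_i^\circ$. It has full rank by property (3), and $\varphi(\mathcal R_i)$ spans $\mathcal R_{i+1}$. So $\prod\mathcal R_i$ is an \'etale lattice, a contradiction.
\end{proof}

The Tate module of a semistable abelian variety is semistable with weights $0$ and $1$. To apply the theorem we must therefore control the ramification needed for semistable reduction.

\begin{lemma}\label{lem:sst}
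Let $A$ be an abelian variety of dimension $g$ over $F$. If $\ell>9^g$, it becomes semistable over an extension of degree less than $9^g$. If $g=2$ and $\ell\ge7$, it does so over an extension whose degree is at most $12$ and divides $120$.
\end{lemma}

\begin{proof}
If $\ell>9^g$, the extension $F(A[3])/F$ is tame, hence cyclic. Elements of $\GL_{2g}(\F_3)$ have order less than $9^g$, and Raynaud's criterion \cite[4.7]{SGA} applies. If $g=2$ and $\ell\geq 7$, the elements of $\abGal{F}$ act on $T_3(A)$ quasi-unipotently, with integral characteristic polynomials \cite[4.3]{SGA}. Their semisimple parts thus have order in $\{1,2,3,4,5,6,8,10,12\}$. It follows that wild inertia acts trivially. We conclude by applying Grothendieck's criterion \cite[3.5]{SGA} to a suitable power of a generator of tame inertia.
\end{proof}

Proposition \ref{prop:cubic} follows from theorem \ref{thm:local}(2), with $T=T_\ell(A)$ and $e\le12e_\ell$.

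\subsection{The surjectivity result}

\begin{proposition}\label{prop:dich}
Let $A$ be as in theorem \ref{thm:main} and let $\ell>100^ge_\ell$ be exceptional. Then one of the following holds:
\begin{enumerate}
\item[(a)] $\Delta_\ell(K)\ge\ell^{2m^2}$;
\item[(b)] $\Delta_\ell(K')\ge\ell^{4m^2}$ for some extension $K'/K$ of degree at most $4$.
\end{enumerate}
If $R=\Z$ and $A[\ell]$ is irreducible, then (b) holds.
\end{proposition}

\begin{proof}
\emph{Step 1: ramification of $E$ and $C$.} Suppose that a place $\lambda\mid\ell$ of $E$ is ramified over $\Q$, or that $C_\lambda$ is not split. In the second case $C_\lambda$ is the algebra of $m\times m$ matrices over a quaternion division algebra. In both cases, for a maximal order $\mathcal M\supset\Lambda_\ell(K)$, the radical of $\mathcal M/\ell\mathcal M$ has dimension at least $2m^2$. The radical lies in the kernel of the trace form, so (a) holds.

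We may thus assume that $\ell$ is unramified in $E$ and that $C_\ell=\prod_{\lambda\mid\ell}\End_{E_\lambda}(V_\lambda)$, with $\dim V_\lambda=2m$. Each $V_\lambda$ is a direct summand of $T_\ell(A)\otimes\Q_\ell$. By section \ref{sect:order} it carries a nondegenerate alternating form, for which Galois acts with multiplier $\chi_\ell$. Choose stable $\OO_\lambda$-lattices $T_\lambda$, taking $T_\ell(A)$ if $R=\Z$. Scale each form so that it is integral on $T_\lambda$ and nonzero on $\overline T_\lambda=T_\lambda/\ell T_\lambda$. The order $\mathcal M=\prod\End_{\OO_\lambda}(T_\lambda)$ has discriminant $1$. Hence, if the image of $\abGal{K'}$ lies in an $\F_\ell$-subspace of codimension $j$ in $\mathcal M/\ell\mathcal M$, then
\begin{equation}\label{eq:codim}
\Delta_\ell(K')\ge\ell^{2j}.
\end{equation}

\emph{Step 2: reducibility.} Suppose that some $\overline T_\lambda$ is reducible over $\F_\lambda$. If $m=1$ we can take $j=1$. If $m=2$ and there is a stable plane, we can take $j=4$. If $m=2$ and there is no stable plane, the form on $\overline T_\lambda$ is nondegenerate, since its radical would be such a plane. There is then a stable flag $W\subset W^\perp$ with $\dim W=1$, and we can take $j=5$. In all cases (a) holds. From now on we assume that every $\overline T_\lambda$ is irreducible, so that the forms are perfect. We assume that (b) fails, and show that $\ell$ is not exceptional.

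\emph{Step 3: one factor.} Let $K_1/K$ be the extension, of degree at most $2$, over which $\chi_\ell$ modulo $\ell$ takes square values. Let $\overline G_1$ be the image of $\abGal{K_1}$ in $\prod\GSp(\overline T_\lambda)$, and put
\[
\Gamma=\big(\F_\ell^\times\cdot\overline G_1\big)\cap\prod_\lambda\Sp(\overline T_\lambda).
\]
Then $\F_\ell^\times\Gamma=\F_\ell^\times\overline G_1$. By \eqref{eq:codim} and the failure of (b),
\begin{equation}\label{eq:star}
\text{no subgroup of index $\le2$ in $\Gamma$ lies in a subspace of codimension $\ge 2m^2$ of $\mathcal M/\ell\mathcal M$.}
\end{equation}

Suppose that the projection of $\Gamma$ to some $\Sp(\overline T_\lambda)$ is proper, and apply theorem \ref{thm:groups}. In case (1), Clifford's theorem for $K_1/K$ shows that $\Gamma$ preserves two complementary subspaces of dimension $m$. This contradicts \eqref{eq:star}, and so does case (2).

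For the remaining cases, start from a place of $K$ with ramification index $e_\ell$. By lemma \ref{lem:sst} there is a field $F\supset K_1$, of degree at most $2\cdot9^ge_\ell$ over $\breve\Q_\ell$, over which $A$ is semistable. Note that $\ell>24\cdot9^ge_\ell+1$. Case (4) contradicts theorem \ref{thm:local}(2). In case (3) the projective image of $\abGal{F}$ is tame, hence cyclic of order at most $12$. The action becomes scalar over an extension of $F$ of that degree, which contradicts theorem \ref{thm:local}(1). So $\Gamma$ surjects onto each factor.

\emph{Step 4: several factors.} Here we follow \cite{Ri} and \cite[\S4]{Lo}. Suppose that $\Gamma$ does not surject onto $\Sp(\overline T_\lambda)\times\Sp(\overline T_{\lambda'})$. By Goursat's lemma its projective image is the graph of an isomorphism between the two simple quotients. As $\ell$ is odd, this isomorphism is induced by a semilinear similitude $\theta:\overline T_\lambda\to\overline T_{\lambda'}$ \cite[\S1.7]{BHR}. Thus $x_{\lambda'}=\pm\theta x_\lambda\theta^{-1}$ for $x\in\Gamma$, and the sign is a character of $\Gamma$. Its kernel lies in a subspace of codimension at least $4m^2$, against \eqref{eq:star}.

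So $\Gamma$ surjects onto every pair of factors. The factors are perfect, and \cite[Lemma 5.2.2]{Ri} gives $\Gamma=\prod\Sp(\overline T_\lambda)$. Since $\Gamma$ and $\overline G_1$ have the same derived group, lemma \ref{lem:lift} shows that $G_{\ell^\infty}\supset\prod\Sp(T_\lambda)$. This group spans the maximal order $\mathcal M$, so $\mathcal M=\End_R(T_\ell(A))$. As the multiplier is $\chi_\ell$, the prime $\ell$ is not exceptional.
\end{proof}

\begin{proof}[Proof of theorems \ref{thm:main} and \ref{thm:surface}]
Take a finite set of exceptional primes $\ell>100^ge_\ell$. Let $P_1$ be the product of those that satisfy (a), let $P_2$ be the product of the others, and let $s$ be the number of the latter. The compositum $K'$ of the corresponding fields in (b) has degree at most $4^s$ over $K$. Therefore
\[
M(A/K')\le4^s(1+s\log4)\,M(A/K)\le10^sM(A/K).
\]
Proposition \ref{prop:disc} gives $P_1^{2m^2}P_2^{4m^2}\le M(A/K')^{4m^2r}$, whence $P_1P_2^2\le100^{rs}M(A/K)^{2r}$. Since $P_2\ge100^{gs}\ge100^{rs}$, we obtain $P_1P_2\le M(A/K)^{2r}$. The last assertion of theorem \ref{thm:main} follows because $M(A/K)\ge100^gd$. For theorem \ref{thm:surface}, take $g=m=2$ and $r=1$, and note that $8^{58}<10^{53}$.
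\end{proof}

\section{Type I -- Surfaces over the rationals}\label{sect:Q}

\subsection{Groups of components}

In this subsection $A$ is a semistable abelian surface over a number field $K$ of degree $d$. We fix a finite place $v$, of norm $Nv$, and write $\Phi_v$ for the geometric group of components of the N\'eron model at $v$.

\begin{lemma}\label{lem:comp}
If the toric rank $t$ at $v$ is positive, then $|\Phi_v|^{1/t}\le140\,d\,(h(A)+3)$.
\end{lemma}

\begin{proof}
For a principally polarized semistable variety $Z/K$, the formula of de Jong and Shokrieh \cite[Theorem A]{dJS}, whose other terms are nonnegative, implies
\[
\varrho_v\log Nv\le d\left(h(Z)+\dim Z\cdot\log(\pi\sqrt2)\right).
\]
Here $\varrho_v$ is the mean of $|x|^2$ over the Voronoi cell of the lattice defined by the monodromy pairing at $v$. If this lattice has rank $n$, the cell has volume $|\Phi_v(Z)|^{1/2}$, and comparison with a ball of the same volume gives $\varrho_v\ge|\Phi_v(Z)|^{1/n}/12$. Take $Z=(A\times\widehat A)^4$. Then $n=8t$ and $|\Phi_v(Z)|=|\Phi_v|^8$, so $|\Phi_v|^{1/t}\log2\le96\,d\,(h(A)+3)$.
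\end{proof}

For $t=2$ we need a stronger inequality in the presence of rational torsion. The idea of clustering torsion points at a degenerate place goes back to Hindry--Silverman \cite{HS} and David \cite{Da}. See also Looper--Yap \cite{LY}, over function fields.

\begin{proposition}\label{prop:torsion}
Suppose that $A$ is absolutely simple and has split toric reduction of rank $2$ at $v$. Let $L$ be a symmetric ample line bundle on $A$, and put $n=h^0(A,L)$. If $A(K)$ has a finite subgroup $\Gamma\supset A[2]$ with $|\Gamma|>16n$, then
\[
(n\,|\Phi_v|)^{1/2}\le4000\,d\,H',\qquad\text{where } H'=\max(1,h(A),\log2n,\log d).
\]
\end{proposition}

We begin with an elementary zero estimate.

\begin{lemma}\label{lem:zero}
Let $\Sigma_0\subset A(\overline K)$ be finite. If a nonzero section of $L$ vanishes on a translate of $\Sigma_0+\Sigma_0$, then $|\Sigma_0|\le2n$.
\end{lemma}

\begin{proof}
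After translating we have an effective divisor $D\supset\Sigma_0+\Sigma_0$ with $D^2=2n$. The set $Z=\bigcap_{P\in\Sigma_0}(D-P)$ contains $\Sigma_0$. Suppose that $Z$ is finite. Each component $\mathcal C$ of one fixed translate $D-P_1$ is then not contained in some other $D-P$, so it contains at most $\mathcal C\cdot D$ points of $Z$. Hence $|Z|\le D^2$.

Otherwise $Z$ contains an irreducible curve $\mathcal C$. Since $A$ is simple, the stabilizer $S$ of $\mathcal C$ is finite, and $\mathcal C$ is the pullback of an ample curve on $A/S$. Thus $\mathcal C^2\ge2|S|$. The divisor $D$ contains $j\ge|\Sigma_0|/|S|$ distinct translates of $\mathcal C$, so $D^2\ge j^2\mathcal C^2\ge2|\Sigma_0|$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:torsion}]
Rigidify $L$ at the origin and give it its canonical metric at every place. Its fibres at torsion points have Arakelov degree $0$. By results of Moret-Bailly and Bost \cite[\S4.3, Theorem 4.10]{Bo}, over a finite extension $K'$ of $K$ the space $H^0(A,L)$ contains an $\OO_{K'}$-lattice $\mathcal E$ with two properties. First, its elements have norm at most $1$ at all torsion points, for all finite places. (Indeed $\mathcal E$ is the module of sections on a Moret-Bailly model; it is independent of the model, and every torsion point extends to some model.) Second, for the $L^2$-norms attached to the Haar probability measures,
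\begin{equation}\label{eq:slope}
\frac{\widehat{\deg}\,\mathcal E}{n\,[K':\Q]}=-\frac12h(A)+\frac14\log n-\frac12\log(2\pi^2)\ge-2H'.
\end{equation}

\emph{Step 1: theta functions at $v$.} We recall the uniformization of $(A,L)$, for which see \cite{BoL,FRSS}. Normalize $\val$ by $\val(K_v^\times)=\Z$. We have $A(\overline K_v)=\Hom(X,\overline K_v^\times)/Y$, with $X$ and $Y$ free of rank $2$. Taking valuations embeds $Y$ in $\Hom(X,\Z)$ with index $|\Phi_v|$, and defines a homomorphism
\[
\trop:A(\overline K_v)\to\Hom(X,\R)/Y.
\]
The polarization makes $\Hom(X,\R)$ a Euclidean plane. This identifies $X$ with the dual lattice of $\Hom(X,\Z)$, and $Y$ has index $n$ in $X$. The covolume of $Y$ is therefore $z=(n|\Phi_v|)^{1/2}$.

A section of $L$ is a Laurent series $s=\sum_{a\in X}c_a\mathbf x^a$ on the torus, and $b_a=\val(c_a)-\frac12|a|^2$ depends only on $a$ modulo $Y$. The space of sections is the direct sum of $n$ lines, each consisting of the series supported on one class of $X/Y$. At a point of the torus with valuation vector $x$, the canonical metric is given in additive form by $\val(s)+\frac12|x|^2$. The term of index $a$ thus has valuation
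\begin{equation}\label{eq:gauss}
b_a+\tfrac12|x+a|^2 .
\end{equation}
If $s\in\mathcal E$, then all $b_a$ are nonnegative, at every place of $K'$ above $v$. To see this, choose a lift of a torsion point with $x=-a$, and multiply it by the points of finite order of the torus. These have Zariski dense reduction, so for one of them the valuation of $s$ is the minimum of the valuations of its terms. That minimum is at most $b_a$.

\emph{Step 2: choice of points.} Let $\xi$ be a shortest nonzero vector in the dual lattice of $Y$, so that $|\xi|^2\le2/(\sqrt3\,z)$. It defines a map $\Hom(X,\R)/Y\to\R/\Z$. There is a set $\Sigma_0\subset\Gamma$ with $|\Sigma_0|\ge|\Gamma|/8>2n$ whose image under $\xi\circ\trop$ lies in an arc of length $1/8$. The image of $\Sigma_0+\Sigma_0$ then lies in an arc $I$ of length $1/4$.

As $\xi$ is primitive, translation by a suitable point of $A[2]$ moves $I$ to $I+\frac12$. Every point of $\R/\Z$ is at distance at least $1/8$ from one of these two arcs. So there is a translate $\Sigma\subset\Gamma$ of $\Sigma_0+\Sigma_0$ such that, for at least $n/2$ classes $a\in X/Y$, the point $-a$ is at distance at least $1/(8|\xi|)$ from $\trop(\Sigma)$. By lemma \ref{lem:zero} we can find $P_1,\dots,P_n\in\Sigma$ for which the evaluation determinant
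\[
\delta:\det H^0(A,L)\to\bigotimes_jL_{P_j}
\]
is nonzero.

\emph{Step 3: local estimates.} At every finite place the norm of $\delta$ is at most $1$. At a place above $v$, decompose a local basis of $\mathcal E$ along the $n$ lines of step 1 and expand the determinant. A nonzero term involves each class of $X/Y$ exactly once. By \eqref{eq:gauss}, the valuation of $\delta$ is at least
\[
\frac n2\cdot\frac1{2\cdot64\,|\xi|^2}\ge\frac{\sqrt3\,nz}{512}.
\]
This holds at all places of $K'$ above $v$, because the points $P_j$ are rational over $K$.

At a complex embedding, let $\rho$ be the length of a shortest nonzero period. Around any point $P$ the squared norm of a section $s$ can be written as $|f(\zeta)|^2e^{-\pi\|\zeta\|^2}$, with $f$ holomorphic. The unit ball maps to $A(\mathbb{C})$, which has volume $n$, with fibres of cardinality at most $(1+2/\rho)^4$. The mean value inequality gives
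\[
\|s(P)\|^2\le\frac{2e^\pi}{\pi^2}\,n\,(1+2/\rho)^4\,\|s\|_{L^2}^2 .
\]
By theorem \ref{thm:period}(1) we have $1+2/\rho\le9(dH')^{1/2}$. Hadamard's inequality now yields
\[
\tfrac1n\log\|\delta\|\le\tfrac12\log(5n)+\log(81\,dH')\le7H'.
\]

Since $\sqrt3\log2/512>1/430$, the product formula and \eqref{eq:slope} give $-2H'\le7H'-z/(430\,d)$. Hence $z\le3870\,dH'$.
\end{proof}

\subsection{Isogeny characters}

Now let $A$ be any abelian surface over $\Q$, and let $\ell>10^{436}$. We write $\chi$ for $\chi_\ell$ modulo $\ell$. The analysis of characters below follows Momose \cite{Mo} and Larson--Vaintrob \cite{LV}.

Fix a decomposition group at $2$ and an arithmetic Frobenius element $\phi$ in it. Let $K$ be a number field over which $A$ is semistable, $v$ the corresponding place above $2$, and $t$ the toric rank at $v$. Let $V_2\subset V_1\subset A[\ell]$ be the $\ell$-torsion of the torus and of the identity component of the special fibre. We use the following facts from \cite[\S\S2--4]{SGA}.
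\begin{itemize}
\item The filtration is stable under the decomposition group. The inertia group $I_v$ acts trivially on $A[\ell]/V_2$, and $A[\ell]^{I_v}/V_1$ embeds in $\Phi_v$.
\item The characteristic polynomial of $\phi$ on $T_\ell(A)$ has integer coefficients. It has $t$ roots of absolute value $2$, then $4-2t$ of absolute value $\sqrt2$, and $t$ of absolute value $1$. They reduce to the eigenvalues on $V_2$, on $V_1/V_2$ and on $A[\ell]/V_1$ respectively.
\end{itemize}
A nonzero difference of two roots has norm at most $4^{12}<\ell$. After fixing a prime above $\ell$, each eigenvalue of $\phi$ on $A[\ell]$ therefore lifts to a unique root. We call the absolute value of this root the \textbf{size} of the eigenvalue.

\begin{lemma}\label{lem:char}
Let $W\subset A[\ell]$ be a Galois-stable subspace of dimension $j\in\{1,2\}$, and let $\psi=\det W$.
\begin{enumerate}
\item There is a unique integer $a=a(W)$ in $[0,120j]$ such that $\psi^{120}=\chi^a$. If $A$ is semistable at $\ell$, then $120$ divides $a$.
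\item The product of the sizes of the eigenvalues of $\phi$ on $W$ is $2^{a/120}$.
\item If none of these eigenvalues has size $2$ and $i$ of them have size $1$, then $\ell^i$ divides $|\Phi_v|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As in the proof of lemma \ref{lem:sst}, the $120$-th power of an element of inertia at $p\ne\ell$ is unipotent on $T_\ell(A)$. So $\psi^{120}$ is unramified outside $\ell$. By the same lemma $A$ is semistable over $F=\breve\Q_\ell(\ell^{1/120})$. Let $\theta$ be the fundamental character of level $1$ of $F$. Raynaud's theorem \cite[Corollaire 3.4.4]{Ra}, extended to semistable reduction in \cite[Lemma 4.9]{LV}, shows that $\psi$ restricts to $\theta^a$ on $\abGal{F}$, with $0\le a\le120j$. For $\sigma$ in the inertia group at $\ell$ we have $\theta(\sigma^{120})=\chi(\sigma)$. Hence $\psi^{120}\chi^{-a}$ is unramified at all primes, and is trivial. Uniqueness holds because $\ell-1>240$. If $A$ is semistable at $\ell$, Raynaud's theorem over $\breve\Q_\ell$ gives $\psi=\chi^b$ on inertia with $0\le b\le j$, so $a=120b$.

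(2) Let $\beta$ be the product of the roots that lift the eigenvalues on $W$. The algebraic integer $\beta^{120}-2^a$ has degree at most $6$, and its conjugates have absolute value at most $2^{241}$. Its norm is divisible by $\ell>2^{1446}$, so it is zero.

(3) We have $W\cap V_2=0$, so $I_v$ acts trivially on $W$. The space $W/(W\cap V_1)$ has dimension $i$ and embeds in $\Phi_v$.
\end{proof}

\subsection{The surjectivity result}

\begin{proof}[Proof of theorem \ref{thm:Q}]
Suppose that $\ell>\max(10^{436},10^{29}H)$ is exceptional. We shall show that $A$ is not semistable at $\ell$ and that $\ell\le10^{39}H^{4/3}$.

Let $K'$ be a number field of degree at most $d'$, where $d'\ge4$. If the image of $\abGal{K'}$ lies in a subspace of codimension $j$ in $\End(A[\ell])$, then \eqref{eq:codim} and proposition \ref{prop:disc} give
\begin{equation}\label{eq:Q}
\ell^{j/8}\le8^{29}\,(d'\log d')\,H .
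\end{equation}
Since $8^{29}\cdot120\log120<10^{29}$, the case $j=8$, $d'=120$ is impossible. By proposition \ref{prop:dich}, $A[\ell]$ is therefore reducible. It has no stable nondegenerate plane, since it would then be a sum of two stable planes. So there is a stable subspace $W$ which is either a Lagrangian plane or a line. In cases 2 and 3 below we derive the inequality
\begin{equation}\label{eq:absurd}
\ell\le10^{25}(H+2\log\ell),
\end{equation}
which contradicts our assumption on $\ell$.

\emph{Case 1: $W$ is a plane and $a(W)=120$.} Over a field of degree at most $120$ we have $\det W=\chi$, and so $A[\ell]/W\cong W^\vee\otimes\chi\cong W$. Galois then acts through block matrices $\left(\begin{smallmatrix}x&y\\0&x\end{smallmatrix}\right)$. These form a space of codimension $8$, which is impossible.

\emph{Case 2: $W$ is a plane and $a(W)\ne120$.} Let $(A',W')$ be $(A,W)$ if $a(W)<120$, and $(A/W,A[\ell]/W)$ otherwise. Then $a(W')<120$ and $h(A')\le h(A)+\log\ell$. By lemma \ref{lem:char}(2), the sizes on $W'$ are either $1,1$, in which case $t=2$, or $1,\sqrt2$, in which case $t=1$. The surface $A'$ is semistable over $K=\Q(A'[12])$, which has degree at most $12^{16}$. By lemma \ref{lem:char}(3), $\ell^t$ divides $|\Phi_v(A')|$. Lemma \ref{lem:comp} now gives \eqref{eq:absurd}.

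\smallskip

If $W$ is a line, lemma \ref{lem:char}(2) shows that $a(W)\in\{0,60,120\}$.

\emph{Case 3: $W$ is a line and $a(W)\ne60$.} Let $(A',W')$ be $(A,W)$ if $a(W)=0$, and $(A/W^\perp,A[\ell]/W^\perp)$ otherwise. Then $a(W')=0$ and $h(A')\le h(A)+\frac32\log\ell$. The points of $W'$ are rational over a field of degree at most $120$.

The principal polarization of $A$ is represented by a symmetric line bundle $L_0$ over a field of degree at most $16$. If $A'=A$, put $L=L_0^{\lfloor\sqrt\ell\rfloor}$. Otherwise let $L$ be the pullback of $L_0$ by the isogeny $A'\to A/A[\ell]\cong A$, which has degree $\ell$. In both cases $\ell/4\le h^0(A',L)\le\ell$.

Let $K$ be a field, of degree at most $120\cdot16\cdot12^{16}<10^{21}$, over which $L$ and the points of $W'$ and of $A'[12]$ are rational. Over $K$ the surface $A'$ is semistable. Its torus at $v$ is split, because Galois acts trivially on the character group modulo $3$. By lemma \ref{lem:char}, $t\ge1$ and $\ell$ divides $|\Phi_v(A')|$. If $t=1$, lemma \ref{lem:comp} gives \eqref{eq:absurd}. If $t=2$, we apply proposition \ref{prop:torsion} to $\Gamma=W'+A'[4]$, which has order $256\ell$. We find $\ell/2\le4000\cdot10^{21}(H+2\log\ell)$, and \eqref{eq:absurd} follows again.

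\emph{Case 4: $W$ is a line and $a(W)=60$.} By lemma \ref{lem:char}(1), $A$ is not semistable at $\ell$. The characters $\psi$ of $W$ and $\chi\psi^{-1}$ of $A[\ell]/W^\perp$ become equal over a field of degree at most $60$. The endomorphisms that preserve $W\subset W^\perp$ and act by the same scalar on these two lines form a space of codimension $6$. So \eqref{eq:Q} gives
\[
\ell\le\left(8^{29}\cdot60\log60\cdot H\right)^{4/3}<10^{39}H^{4/3}.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:last}
Only case 4 escapes the linear bound. An exceptional prime $\ell>\max(10^{436},10^{29}H)$ must come from a rational subgroup of order $\ell$ whose character satisfies $\psi^{120}=\chi^{60}$. This is the analogue of an isogeny character of type 2 in the sense of \cite{Mo}.
\end{remark}

\appendix

\section{The discriminant of the order generated by Galois}\label{sect:disc}

We prove proposition \ref{prop:disc}, and may assume that $K'=K$. As in \cite{GR2}, we construct a variety whose period lattice is an order $\Lambda$ of $C$, and apply the period theorem to $1\in\Lambda$. Put $n=2m^2r$. Then $\dim_\Q C=2n$ and $2mr\le n\le4g$.

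\medskip

\emph{Step 1: an almost orthogonal family of periods.} Let $Z=(A\times\widehat A)^4$, with a principal polarization. Write $\gamma=8g$ for its dimension and $\Omega$ for its period lattice, which is Euclidean for the norm $\|\cdot\|$. Since $Z$ is isogenous to $A^8$, the algebra $C$ is the commutant of $\End(Z)$ in $\End(\Omega_\Q)$, compatibly with the Galois action.

By theorem \ref{thm:period}(1), the minimum $\rho$ of $\Omega$ satisfies
\[
\rho^{-2}\le14\,d\max(1,8h(A),\log\gamma!)\le168\,g^2dH .
\]
The dual lattice of $\Omega$ is $i\Omega$, so Banaszczyk's transference theorem \cite[Theorem 2.2]{Ba} bounds the covering radius of $\Omega$ by $\gamma/\rho$. Put $s=3\sqrt{2\gamma}\,\gamma/\rho$. Choose an orthonormal basis $\epsilon_1,\dots,\epsilon_{2\gamma}$ of $\Omega_\R$, and periods $\omega_i$ with $\|\omega_i-s\epsilon_i\|\le\gamma/\rho$. The linear map $\epsilon_i\mapsto\omega_i$ differs from $s\cdot\mathrm{Id}$ by an operator of norm at most $s/3$.

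Regard $\omega=(\omega_i)$ as a period of $Z^{2\gamma}$, with the product polarization $L$. For $x\in\End(\Omega_\R)$, write $x\omega=(x\omega_i)$ and let $|x|$ be the Hilbert--Schmidt norm. Then
\begin{equation}\label{eq:HS}
\tfrac23s\,|x|\le\|x\omega\|\le\tfrac43s\,|x|,\qquad\text{and}\qquad\left(\tfrac43s\right)^2=32\gamma^3\rho^{-2}\le3\cdot10^6g^5dH .
\end{equation}

\emph{Step 2: the auxiliary variety.} Let $B_0$ be the identity component of the common kernel of the homomorphisms $Z^{2\gamma}\to Z$ that kill $\omega$. It is defined over $K$. Every abelian subvariety of $Z^{2\gamma}_{\mathbb{C}}$ is the identity component of the kernel of an endomorphism, so $B_0$ is the smallest one having $\omega$ as a period.

The $\omega_i$ form a basis of $\Omega_\Q$, so every element of $\Omega_\Q^{2\gamma}$ is $x\omega$ for a unique $x\in\End(\Omega_\Q)$. It satisfies all the $\End(Z)$-linear relations satisfied by $\omega$ if and only if $x$ commutes with $\End(Z)$. Hence $H_1(B_0,\Q)=C\omega$ and $\dim B_0=n$.

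Let $\Lambda$ be the order formed by the elements of $C\cap\End(\Omega)$ that lie in $\Lambda_\ell(K)$ for all $\ell\in S$. Its discriminant $\Delta$ is a multiple of $\prod_{\ell\in S}\Delta_\ell(K)$. The lattice $\Lambda\omega$ has finite index in $H_1(B_0,\Z)$. Galois acts on its completions by left multiplication, and so preserves them. There is thus a $K$-isogeny $B\to B_0$ with $H_1(B,\Z)=\Lambda\omega$. We polarize $B$ by the pullback of $L$. The period $\omega$ of $B$ does not belong to a proper abelian subvariety.

\emph{Step 3: degree and height.} The trace of $C$ on $\Omega_\Q$ is $\kappa$ times the reduced trace, where $\kappa=\gamma/(mr)\le16$. The algebra $\End(Z)\otimes\R$ is stable under the Euclidean adjoint, which is its Rosati involution, and so the same is true of $C\otimes\R$. The adjoint has determinant $\pm1$ on $C\otimes\R$. It follows that $\Lambda$ has covolume $\kappa^n\Delta^{1/2}$ for the Hilbert--Schmidt norm.

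Write $\Delta^{1/2n}=y\,dH$. We must show that $y\le(4g)^{8g+13}$, and may assume $y\ge1$. By \eqref{eq:HS},
\[
\left(\tfrac23s\right)^2\kappa\,y\,dH\le h^0(B,L)^{1/n}\le\left(\tfrac43s\right)^2\kappa\,y\,dH,\qquad\|\omega\|^2\le\left(\tfrac43s\right)^2\cdot2\gamma .
\]
Using $2mr/\exp(1)\le(n!)^{1/n}\le4g$, we obtain
\begin{equation}\label{eq:deg}
\frac{(\deg_LB)^{1/n}}{\|\omega\|^2}\ge\frac{y\,dH}{11},\qquad\log\deg_LB\le4g\log\left(2\cdot10^8g^6(dH)^2y\right).
\end{equation}

The isogeny $B\to B_0$ has degree $h^0(B,L)/h^0(B_0,L)$. If $B_0^\perp$ is the orthogonal complement of $B_0$, the isogeny $B_0\times B_0^\perp\to Z^{2\gamma}$ has degree at most $h^0(B_0,L)^2$ \cite[\S2.2]{GR1}. The properties of the height recalled in section \ref{sect:period} give
\[
h(B)\le h(Z^{2\gamma})+\tfrac32\dim Z^{2\gamma}+\log h^0(B,L)\le128\,gH+192\,g^2+\log\deg_LB .
\]
Since $g\ge2$ and $\log(dH)\le2H$, it follows from \eqref{eq:deg} that
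\[
\max(1,h(B),\log\deg_LB)\le(312\,g^2+4g\log y)\,H .
\]

\emph{Step 4: conclusion.} Theorem \ref{thm:period}(2) and \eqref{eq:deg} now give
\[
\frac{y}{312\,g^2+4g\log y}\le550\,(4g)^{8g+6}.
\]
The left side is increasing for $y\ge1$. The inequality fails at $y=(4g)^{8g+13}$, because for $g\ge2$ we have
\[
550\left(312\,g^2+4g(8g+13)\log4g\right)\le120000\,g^3<(4g)^7.
\]
Hence $y<(4g)^{8g+13}$, that is, $\Delta\le M(A/K)^{4m^2r}$. \qed

\begin{thebibliography}{99}

\bibitem{Ba} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993).

\bibitem{BL} M.~Bisatt and D.~Lombardo, \emph{Explicit open image theorems for abelian varieties with trivial endomorphism ring}, arXiv:1508.01293.

\bibitem{BoL} S.~Bosch and W.~L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology 30 (1991).

\bibitem{Bo} J.-B.~Bost, \emph{Intrinsic heights of stable varieties and abelian varieties}, Duke Math. J. 82 (1996).

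\bibitem{BHR} J.~Bray, D.~Holt and C.~Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, LMS Lecture Note Series 407, 2013.

\bibitem{CL} X.~Caruso and T.~Liu, \emph{Quasi-semi-stable representations}, Bull. Soc. Math. France 137 (2009).

\bibitem{Ch} J.~Chen, \emph{Explicit adelic index and local congruence bounds for abelian varieties of $\GL_2$-type}, arXiv:2612.49784.

\bibitem{Da} S.~David, \emph{Minorations de hauteurs sur les vari\'et\'es ab\'eliennes}, Bull. Soc. Math. France 121 (1993).

\bibitem{dJS} R.~de Jong and F.~Shokrieh, \emph{Faltings height and N\'eron--Tate height of a theta divisor}, Compos. Math. 158 (2022).

\bibitem{Di} L.~Dieulefait, \emph{Explicit determination of the images of the Galois representations attached to abelian surfaces with $\End(A)=\Z$}, Experiment. Math. 11 (2002).

\bibitem{FRSS} T.~Foster, J.~Rabinoff, F.~Shokrieh and A.~Soto, \emph{Non-Archimedean and tropical theta functions}, Math. Ann. 372 (2018).

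\bibitem{Fu} L.~Furio, \emph{Effective bounds for adelic Galois representations attached to elliptic curves over the rationals}, arXiv:2412.10340.

\bibitem{GR1} \'E.~Gaudron and G.~R\'emond, \emph{Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies}, Comment. Math. Helv. 89 (2014).

\bibitem{GR2} \'E.~Gaudron and G.~R\'emond, \emph{Nouveaux th\'eor\`emes d'isog\'enie}, M\'em. Soc. Math. Fr. 176 (2023).

\bibitem{SGA} A.~Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, 1972.

\bibitem{HS} M.~Hindry and J.~Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. 93 (1988).

\bibitem{Ki} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. 253, 2006.

\bibitem{LV} E.~Larson and D.~Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}, J. Inst. Math. Jussieu 13 (2014).

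\bibitem{LF} S.~Le Fourn, \emph{Surjectivity of Galois representations associated with quadratic $\Q$-curves}, Math. Ann. 365 (2016).

\bibitem{Lo} D.~Lombardo, \emph{Explicit surjectivity of Galois representations for abelian surfaces and $\GL_2$-varieties}, J. Algebra 460 (2016).

\bibitem{Lo2} D.~Lombardo, \emph{Computing the geometric endomorphism ring of a genus-2 Jacobian}, Math. Comp. 88 (2019).

\bibitem{LY} N.~Looper and J.~W.~Yap, \emph{Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

\bibitem{Mi} J.~S.~Milne, \emph{Lefschetz classes on abelian varieties}, Duke Math. J. 96 (1999).

\bibitem{Mo} F.~Momose, \emph{Isogenies of prime degree over number fields}, Compositio Math. 97 (1995).

\bibitem{Ra} M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974).

\bibitem{Ri} K.~Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. 98 (1976).

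\bibitem{Serre} J.-P.~Serre, \emph{R\'esum\'e des cours de 1985--1986} and \emph{Lettre \`a Marie-France Vign\'eras}, in \OE uvres IV, Springer, 2000.

\bibitem{Zy} D.~Zywina, \emph{An effective open image theorem for abelian varieties}, arXiv:1910.14171.

\end{thebibliography}

\end{document}
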